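# A short proof of the Pfaffian formula for the real spherical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be independent real Gaussian $N\times N$ matrices. Forrester and Mays proved that the eigenvalues of $A^{-1}B$ form a Pfaffian point process with an explicit kernel. We give a short, self-contained proof that treats even and odd $N$ together. It covers all real, complex and mixed correlations. It also gives the normalised joint density and the law of the number of real eigenvalues.

## 1. The theorem and its history

Let $N=2n+\varepsilon\ge1$ with $\varepsilon\in\{0,1\}$. Let the $N\times N$ matrices $A,B$ have independent standard real Gaussian entries, and put $Y=A^{-1}B$. Almost surely $Y$ exists and has distinct eigenvalues, none of them purely imaginary. Each eigenvalue can then be written uniquely as
$$\lambda=\tan(\zeta/2),\qquad \zeta=\theta+it,\qquad -\pi<\theta<\pi .$$
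Let $\zeta_1,\dots,\zeta_N$ be these angles.

Real eigenvalues give points of $J=(-\pi,\pi)$. Each conjugate pair gives one point of $H=\{\theta+it:\theta\in J,\ t>0\}$. We obtain a point process on $\Lambda=J\cup H$, with reference measure $dx$ equal to length on $J$ and area on $H$. Its correlation functions are the symmetric functions $\rho_k$ such that, for bounded measurable $u$,
$$\mathbb E\prod_{x}(1+u(x))=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}\rho_k(x_1,\dots,x_k)\prod_{j=1}^k u(x_j)\,dx_j .$$

Put $a=(N+1)/2$. The index $m$ always runs over the $N$ numbers $1-a,\,2-a,\dots,\,a-1$. Define
$$p_m=\frac{\Gamma(a)^2}{\Gamma(a+m)\Gamma(a-m)},\qquad
h(t)=\frac{\int_t^\infty(\cosh\sigma)^{-N-1}d\sigma}{\int_0^\infty(\cosh\sigma)^{-N-1}d\sigma},$$
$$s(\zeta)=\frac1{2\pi}\sum_m p_me^{im\zeta}=\frac{\Gamma(a)}{2\sqrt\pi\,\Gamma(N/2)}\cos^{N-1}\frac\zeta2,\qquad I(\zeta)=\int_0^\zeta s .$$
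The two expressions for $s$ agree by the binomial theorem and the duplication formula.

**Theorem** (Forrester–Mays [FM]; Mays [M, Chapter 6]). *For every $N\ge1$ the following hold.*

**(a)** *For all $k\ge1$,*
$$\rho_k(x_1,\dots,x_k)=\prod_{x_j\in H}i\,h(\operatorname{Im}x_j)\;\cdot\;\operatorname{Pf}\big[K(x_j,x_l)\big]_{j,l=1}^k .$$
*Here, for $x,y\in J$ and $\zeta,\tilde\zeta\in H$, and with $\operatorname{sgn}0=0$,*
$$K(x,y)=\begin{pmatrix}\frac12\operatorname{sgn}(x-y)-I(x-y)&s(x-y)\\-s(x-y)&s'(x-y)\end{pmatrix},$$
$$K(x,\zeta)=-K(\zeta,x)^T=\begin{pmatrix}s(x-\zeta)&s(x-\bar\zeta)\\ s'(x-\zeta)&s'(x-\bar\zeta)\end{pmatrix},$$
$$K(\zeta,\tilde\zeta)=\begin{pmatrix}s'(\zeta-\tilde\zeta)&s'(\zeta-\bar{\tilde\zeta})\\ s'(\bar\zeta-\tilde\zeta)&s'(\bar\zeta-\bar{\tilde\zeta})\end{pmatrix}.$$

**(b)** *The number $N_{\mathbb R}$ of real eigenvalues satisfies*
$$\mathbb E\,q^{N_{\mathbb R}}=q^\varepsilon\prod_{m>0}(1-p_m+p_mq^2).$$

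**(c)** *On unordered configurations, with any admissible number of real points, the joint density is*
$$C\prod_{1\le j<l\le N}\Big|2\sin\frac{\zeta_l-\zeta_j}2\Big|\prod_{\zeta_j\in H}2h(\operatorname{Im}\zeta_j),\qquad C=(2\pi)^{-\varepsilon}\prod_{m>0}\frac{m\,p_m}{4\pi}.$$

Part (a) is the main theorem of the thesis [M]. It comprises the even and odd correlation formulas of §6.5 and the kernel evaluation of §6.6. Section 5 below translates it into the notation used there. The thesis also rederives results of other authors on the Ginibre and truncated ensembles, which we do not treat.

### Previous proofs

The only complete proof I know for all $N$ is that of [FM, M]. It has the following steps.

1. Compute the matrix density of $Y$.
2. Take a Schur decomposition for each value of $N_{\mathbb R}$. Integrate out the triangular part column by column, using Selberg integrals to track the constants.
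3. Obtain a Pfaffian by integration over alternate variables.
4. Construct skew-orthogonal polynomials.
5. Apply the general theory of correlation kernels, as in [BS, S]. In [M] this is developed through Fredholm quaternion determinants.
6. Sum the resulting kernels.

Steps 3–6 have separate even and odd versions. The survey [BF] follows the same route. For even $N$, Hahn, Kieburg, Gat and Guhr [HKGG] start from the matrix density and derive a signed form of the joint density, equivalent to Lemma 1 below. They also obtain the analogue of $s'$ from an average of two determinants.

### What is new

The contribution is the proof. It rests on two simplifications.

* We triangularise the pair $(A,B)$ with one fixed block pattern, and count the triangularisations with signs. The off-diagonal entries stay Gaussian and drop out. The signed count gives an integral over pairs, with one constant for all values of $N_{\mathbb R}$. This replaces steps 1–3.
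* The extra anticommuting variable needed for odd $N$ is taken to be the constant of integration of a single function $\Phi$. For both parities the covariance of $\Phi$ is $-I$, and differentiating this identity gives the kernel in closed form. This replaces steps 4–6.

Several tools are borrowed. The generalised Schur decomposition was used for matrix products in [ARRS, FI]. Fixed $2\times2$ blocks, Grassmann variables, Wick's formula and an extra generator for odd $N$ were used for the real Ginibre ensemble by Sommers and Wieczorek [SW]. The identity behind the signed count is the classical $\operatorname{Pf}[\operatorname{sgn}(l-j)]=1$, used by de Bruijn [dB]. That Fourier modes diagonalise the problem is an observation of [FM].

No result of these papers is assumed below. The only special integral we evaluate is Euler's beta integral.

## 2. The spectrum as a signed integral over pairs

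Define a complex measure $\mu$ on pairs of angles by
$$\int g\,d\mu=\iint_{-\pi<x<y<\pi}g(x,y)\,dx\,dy+2i\int_Hg(\zeta,\bar\zeta)\,h(t)\,d\theta\,dt ,$$
and put $D=\prod_{j<l}2\sin\frac{\zeta_l-\zeta_j}2$.

**Lemma 1.** *There is a constant $C>0$ such that, for every bounded measurable symmetric $f$,*
$$\mathbb E f(\zeta_1,\dots,\zeta_N)=\frac C{n!}\int f\,D\,\prod_{j=1}^n d\mu(\zeta_{2j-1},\zeta_{2j})\,(d\zeta_N)^\varepsilon. \tag{1}$$
*For odd $N$, the last variable ranges over $J$. The joint density is the one in (c), with this constant $C$.*

**Proof.** Use blocks of sizes $d_1=\dots=d_n=2$, followed by one block of size $1$ if $N$ is odd. An *arrangement* is an ordered partition of the spectrum into sets of these sizes, each closed under conjugation. Arrangements correspond bijectively to real $Y$-invariant flags with successive quotients of dimensions $d_j$. List the eigenvalues block by block, and let
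$$R=\prod_{\substack{j<l\\ \text{in different blocks}}}(\lambda_l-\lambda_j).$$
Throughout, $\propto$ hides a positive factor that depends only on the dimensions.

*The Jacobian.* Write
$$(A,B)=(USV^T,\,UTV^T),$$
with $S,T$ block upper triangular. Here $U,V$ are orthogonal matrices, chosen locally as representatives of two flags. The flag of $V$ can be any $Y$-invariant flag, and the flag of $U$ must be its image under $A$. So the preimages of $(A,B)$ correspond to the arrangements. Write the diagonal blocks of $S$ and $T$ as $S_j$ and $T_j=S_jX_j$. The spectrum of $X_j$ is the $j$th set of the arrangement.

By orthogonal invariance we may compute the Jacobian at $U=V=1$. Variations of $U,V$ are skew-symmetric matrices, determined by their strictly block-lower parts $\alpha,\beta$. Variations of $S,T$ supply the block-upper entries of $A,B$. Hence the Jacobian is the determinant of the map from $(\alpha,\beta)$ to the strictly block-lower part of $(\alpha S-S\beta,\ \alpha T-T\beta)$.

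The $(l,j)$ block of the image involves only $\alpha_{lj},\beta_{lj}$ and blocks farther from the diagonal. The map is therefore triangular, with diagonal pieces
$$(\alpha_{lj},\beta_{lj})\mapsto\big(S_l(\gamma-\beta_{lj}),\ S_l(\gamma X_j-X_l\beta_{lj})\big),\qquad \gamma=S_l^{-1}\alpha_{lj}S_j .$$
Such a piece has absolute determinant
$$|\det S_l|^{d_j}\,|\det S_j|^{d_l}\,\big|\det(\gamma\mapsto\gamma X_j-X_l\gamma)\big| .$$
The eigenvalues of the last map are the differences of the eigenvalues of $X_j$ and $X_l$. Since $dT_j=|\det S_j|^{d_j}dX_j$, the full Jacobian is $\propto|R|\prod_j|\det S_j|^N$.

The Gaussian weight is $\exp(-\frac12\operatorname{tr}(SS^T+TT^T))$. So $U$, $V$ and the off-diagonal blocks integrate to a constant. A linear substitution gives
$$\int|\det S_j|^Ne^{-\frac12\operatorname{tr}S_j(1+X_jX_j^T)S_j^T}\,dS_j\ \propto\ \det(1+X_jX_j^T)^{-(N+d_j)/2}.$$
The change-of-variables formula, counting preimages, now shows that for any bounded measurable function $g$ of an arrangement,
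$$\mathbb E\sum_{\text{arrangements}}g\ \propto\ \int g\,|R|\prod_j\det(1+X_jX_j^T)^{-(N+d_j)/2}\,dX_j. \tag{2}$$

*The signed count.* For every simple spectrum,
$$\sum_{\text{arrangements}}\operatorname{sgn}R=n!. \tag{3}$$
To see this, adjoin $+\infty$ to the real eigenvalues if $N$ is odd, as the partner of the singleton. An arrangement is then a perfect matching of the real points, together with an ordering of the $n$ blocks of size two.

A nonreal pair contributes a positive factor to $R$. Two real blocks contribute a negative factor exactly when their chords cross. So we need $\sum(-1)^{\text{crossings}}=1$, summed over the perfect matchings of $2k$ points on a line. If the first point is matched to the $j$th, the number of chords crossing this chord has the parity of $j$. Since $\sum_{j=2}^{2k}(-1)^j=1$, induction on $k$ proves (3).

Take $g=f\operatorname{sgn}R$ in (2). The left side becomes $n!\,\mathbb Ef$, and on the right $g|R|$ becomes $fR$.

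*A single block.* A block of size one has weight
$$(1+\lambda^2)^{-(N+1)/2}d\lambda\propto\cos^{N-1}(\zeta/2)\,d\zeta .$$
For a block of size two, write
$$X=\begin{pmatrix}\tau+b_1&b_2+r\\ b_2-r&\tau-b_1\end{pmatrix},\qquad\delta=b_1^2+b_2^2-r^2 .$$
Its eigenvalues are $\tau\pm\sqrt\delta$. Label them so that $\lambda_1<\lambda_2$ or $\operatorname{Im}\lambda_1>0$, and put $\kappa=\cos\frac{\zeta_1}2\cos\frac{\zeta_2}2>0$. Polar coordinates for $(b_1,b_2)$ give $dX\propto d\tau\,d\delta\,dr$ on the region $r^2>-\delta$. Also
$$\lambda_2-\lambda_1=\kappa^{-1}\sin\frac{\zeta_2-\zeta_1}2,$$
$$\det(1+XX^T)=(1+\lambda_1^2)(1+\lambda_2^2)+4r^2=\kappa^{-2}+4r^2 .$$
Substituting $2r=\kappa^{-1}\sinh\sigma$ gives
$$\det(1+XX^T)^{-(N+2)/2}\,dr=\tfrac12\kappa^{N+1}(\cosh\sigma)^{-N-1}d\sigma .$$
There are two cases.

* For a real pair, $\sigma$ is unrestricted and $d\tau\,d\delta=\dfrac{\lambda_2-\lambda_1}{8\kappa^2}\,d\zeta_1\,d\zeta_2$.
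* For $\zeta_1=\bar\zeta_2=\theta+it$, the condition $r^2>-\delta$ reads $|\sigma|>t$, and $d\tau\,d\delta=\dfrac{\lambda_2-\lambda_1}{8\kappa^2}\,2i\,d\theta\,dt$.

After integrating over $\sigma$, the block therefore has weight $\propto\kappa^{N-1}(\lambda_2-\lambda_1)\,d\mu$, with the same constant in both cases. Multiplying the block weights by $R$ produces
$$\prod_{j<l}(\lambda_l-\lambda_j)\prod_j\cos^{N-1}(\zeta_j/2)\propto D .$$
This proves (1).

The block weights are positive. So the measure $D\prod d\mu\,(d\zeta_N)^\varepsilon$ has density $\operatorname{sgn}R\cdot|D|\prod2h$. Summing over the arrangements of one spectrum with (3) gives the density in (c). ∎

## 3. One quadratic form

We work in the complex exterior algebra on anticommuting generators $e_m$, with one further generator $\xi$ if $N$ is odd. If $N$ is even, the indices $m$ are half-integers and we set $e_0=\xi=0$. Let $[F]$ denote the coefficient in $F$ of the product of all the generators, taken in a fixed order. Define
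$$\Phi(\zeta)=\xi+\zeta e_0+\sum_{m\ne0}\frac{e^{im\zeta}}{im}\,e_m,\qquad
\phi(\zeta)=\Phi'(\zeta)=\sum_me^{im\zeta}e_m,$$
$$\eta=-\Phi(\pi)-\Phi(-\pi).$$
For even $N$, $\eta=0$. For odd $N$, $\eta$ is $-2\xi$ plus a combination of the $e_m$. In both cases
$$\int_J\operatorname{sgn}(y-x)\,\phi(y)\,dy+\eta=-2\Phi(x). \tag{4}$$

For a bounded measurable function $v$ on $\Lambda$, put
$$\omega_v=\frac12\iint_{x<y}v(x)v(y)\,\phi(x)\phi(y)\,dx\,dy+i\int_Hv(\zeta)h(t)\,\phi(\zeta)\phi(\bar\zeta)\,d\theta\,dt,$$
$$\nu_v=\int_Jv(x)\phi(x)\,dx,\qquad \Omega_v=\omega_v+\tfrac12\nu_v\eta .$$
The integral over $H$ converges absolutely, because $h(t)=O(e^{-(N+1)t})$ and $\phi(\zeta)\phi(\bar\zeta)=O(e^{(N-1)t})$.

Vandermonde's identity says that $\phi(\zeta_1)\cdots\phi(\zeta_N)=i^{N(N-1)/2}D\prod_me_m$, with $m$ in increasing order. Thus (1) becomes
$$i^{N(N-1)/2}\,\Big(\mathbb E\prod_xv(x)\Big)\prod_me_m=C\,\frac{(2\omega_v)^n}{n!}\,\nu_v^{\,\varepsilon}. \tag{5}$$
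Neither $\omega_v$ nor $\nu_v$ contains $\xi$. So the top-degree part of $e^{\Omega_v}$ is $\omega_v^n(-\nu_v\xi)^\varepsilon/n!$. Comparing (5) with its special case $v=1$ gives, for both parities,
$$\mathbb E\prod_xv(x)=\frac{[e^{\Omega_v}]}{[e^{\Omega_1}]}. \tag{6}$$

**Lemma 2.** $\displaystyle\quad \Omega_1=2\pi\Big(\xi e_0+\sum_{m>0}\frac{e_me_{-m}}{im\,p_m}\Big).$

**Proof.** Write $\Phi(x)=P(x)+xe_0$, so that $\phi=P'+e_0$. Since $P(-\pi)=\pm P(\pi)$ and elements of degree one square to zero,
$$\iint_{x<y}P'(x)P'(y)\,dx\,dy=\int_JPP'\,dx=4\pi\sum_{m>0}\frac{e_me_{-m}}{im}.$$
Terms containing $e_0$ occur only for odd $N$, when $P$ is periodic with mean $\xi$. They add up to
$$\int_J\big(P(y)-P(\pi)\big)dy\;e_0+e_0\int_J\big(P(\pi)-P(x)\big)dx=4\pi\big(\xi-P(\pi)\big)e_0 .$$
Hence
$$\frac12\iint_{x<y}\phi(x)\phi(y)\,dx\,dy=2\pi\sum_{m>0}\frac{e_me_{-m}}{im}+2\pi\big(\xi-P(\pi)\big)e_0. \tag{7}$$

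For the integral over $H$, start from
$$\int_J\phi(\zeta)\phi(\bar\zeta)\,d\theta=-4\pi\sum_{m>0}\sinh(2mt)\,e_me_{-m}.$$
Integration by parts gives
$$\int_0^\infty2m\sinh(2mt)\,h(t)\,dt=-1+\frac{\int_{\mathbb R}e^{2mt}(2\cosh t)^{-2a}dt}{\int_{\mathbb R}(2\cosh t)^{-2a}dt}=-1+\frac1{p_m}.$$
Indeed, in the variable $e^{2t}$ the numerator is the beta integral $\frac12\mathrm B(a+m,a-m)$. Therefore
$$i\int_Hh(t)\,\phi(\zeta)\phi(\bar\zeta)\,d\theta\,dt=2\pi\sum_{m>0}\Big(\frac1{p_m}-1\Big)\frac{e_me_{-m}}{im}. \tag{8}$$

Finally, $\frac12\nu_1\eta=2\pi P(\pi)e_0$. For even $N$ both sides vanish, and for odd $N$ we have $\nu_1=2\pi e_0$ and $\eta=-2P(\pi)$. Adding this to (7) and (8) proves the lemma. ∎

**Proof of (b) and (c).** In (5), take $v=q$ on $J$ and $v=1$ on $H$. Then $\omega_v$ is $q^2$ times (7), plus (8). The factor $\nu_v^{\,\varepsilon}=(2\pi qe_0)^\varepsilon$ kills the term of (7) containing $e_0$. So, up to a constant factor of modulus one,
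$$\mathbb E\,q^{N_{\mathbb R}}=C\,(2\pi q)^\varepsilon\prod_{m>0}\frac{4\pi}m\Big(q^2-1+\frac1{p_m}\Big).$$
Setting $q=1$ shows that this factor is $1$ and gives the value of $C$ in (c). Substituting that value gives (b). ∎

## 4. The correlation functions

Put $\langle F\rangle=[Fe^{\Omega_1}]/[e^{\Omega_1}]$. By Lemma 2, the generators fall into couples: $(e_m,e_{-m})$ for $m>0$, and $(\xi,e_0)$ if $N$ is odd. The element $e^{\Omega_1}$ is a product with one factor $1+\text{const}\cdot(\text{product of the couple})$ for each couple. Hence
$$\langle e_me_{-m}\rangle=\frac{im\,p_m}{2\pi},\qquad\langle\xi e_0\rangle=\frac\varepsilon{2\pi},$$
and a product of two generators from different couples has average zero.

For elements $f_1,\dots,f_{2k}$ of degree one we have Wick's formula
$$\langle f_1\cdots f_{2k}\rangle=\operatorname{Pf}\big[\langle f_jf_l\rangle\big]. \tag{9}$$
Both sides are multilinear and alternating, so it is enough to check this for distinct generators. If some generator appears without its partner, both sides vanish. Otherwise, list the generators couple by couple. Both sides are then the product of the averages of the couples.

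Since $p_{-m}=p_m$ and $p_0=1$, for all complex $z,\tilde z$ we obtain
$$\langle\Phi(z)\Phi(\tilde z)\rangle=-\frac{\varepsilon\,(z-\tilde z)}{2\pi}-\frac1{2\pi}\sum_{m\ne0}p_m\frac{\sin m(z-\tilde z)}m=-I(z-\tilde z). \tag{10}$$
Differentiating gives
$$\langle\Phi(z)\phi(\tilde z)\rangle=s(z-\tilde z),\qquad\langle\phi(z)\phi(\tilde z)\rangle=s'(z-\tilde z). \tag{11}$$

**Proof of (a).** Attach to each $x\in\Lambda$ two elements of degree one and a weight:
$$(\psi_x,\ \chi_x,\ W(x))=\begin{cases}(\Phi(x),\ \phi(x),\ 1),&x\in J,\\ (\phi(x),\ \phi(\bar x),\ i\,h(\operatorname{Im}x)),&x\in H.\end{cases}$$
Expand $\Omega_{1+u}$ in $u$, using (4) for the linear term on $J$:
$$\Omega_{1+u}=\Omega_1+\int_\Lambda u(x)W(x)\,\psi_x\chi_x\,dx+\frac12\iint_{J^2}u(x)u(y)L(x,y)\,dx\,dy ,$$
where $L(x,y)=L(y,x)=-\frac12\operatorname{sgn}(x-y)\,\chi_x\chi_y$. All these terms have even degree and so commute. Exponentiating and collecting the terms of order $k$ in (6) gives
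$$\rho_k=\prod_{j=1}^kW(x_j)\ \sum_\Pi\Big\langle\prod_{\{j,l\}\in\Pi}L(x_j,x_l)\prod_{j\text{ unmatched}}\psi_{x_j}\chi_{x_j}\Big\rangle. \tag{12}$$
Here $\Pi$ runs over the partial matchings of $\{1,\dots,k\}$ that match only indices of real points.

Abbreviate $\psi_{x_j},\chi_{x_j}$ to $\psi_j,\chi_j$. Let $G$ be the matrix of pairwise averages of the list $\psi_1,\chi_1,\dots,\psi_k,\chi_k$. Let $Q$ have entry $\frac12\operatorname{sgn}(x_j-x_l)$ in position $(\psi_j,\psi_l)$ when $x_j,x_l\in J$, and zeros elsewhere. By (10) and (11),
$$[K(x_j,x_l)]_{j,l=1}^k=G+Q .$$

Expand $\operatorname{Pf}(G+Q)$ as a signed sum over perfect matchings, with each edge weighted by either $G$ or $Q$. Fix the set of edges weighted by $Q$. In a nonzero term this set is a partial matching $\Pi$ as above.

Permuting the pairs $\psi_j\chi_j$ costs no sign, while $\psi_j\chi_j\psi_l\chi_l=-\psi_j\psi_l\chi_j\chi_l$. So an edge $\{j,l\}\in\Pi$ contributes $-\frac12\operatorname{sgn}(x_j-x_l)$ and leaves $\chi_j\chi_l$ in the list. Together these make up $L(x_j,x_l)$. By (9), summing over the edges weighted by $G$ gives the average of the product of the remaining list. This is exactly the term of (12) indexed by $\Pi$. Hence $\rho_k=\prod_jW(x_j)\operatorname{Pf}(G+Q)$. ∎

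## 5. The notation of the thesis

The papers [FM, M] use the disc variable $w=e^{i\zeta}$, for which $d^2w=|w|^2\,d\theta\,dt$. To pass to it, absorb the factor $\sqrt{i\,h(t)}/|w|$ into the two rows and two columns belonging to each nonreal point. A change of basis of determinant one at any point leaves the Pfaffian unchanged. Up to such changes, the entries
$$s(x-y),\qquad s(x-\zeta),\qquad s'(x-\bar\zeta),\qquad s'(\zeta-\bar{\tilde\zeta})$$
become the functions $S_{r,r}$, $S_{c,r}$, $S_{r,c}$, $S_{c,c}$ of [M, §6.6]. The remaining entries are the blocks called $D$ and $\tilde I$ there. The correction terms for odd $N$ correspond to the term $m=0$ of $s$.

In particular, the one-point densities are
$$\rho_1(x)=s(0),\qquad \rho_1(\theta+it)=\frac{N-1}2\,s(0)\,h(t)\,\sinh t\,\cosh^{N-2}t .$$
Part (b) gives the mean first found in [EKS],
$$\mathbb EN_{\mathbb R}=\sum_mp_m=2\pi s(0)=\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(N/2)}.$$
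With Parseval's identity for $s$, it also gives the variance found in [FM],
$$\operatorname{Var}N_{\mathbb R}=2\sum_mp_m(1-p_m)=2\,\mathbb EN_{\mathbb R}-2\sqrt\pi\,\frac{\Gamma(a)^2\,\Gamma(N-\frac12)}{\Gamma(N/2)^2\,\Gamma(N)} .$$
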